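\documentclass[12pt, reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb, amsmath}
\usepackage[colorlinks,breaklinks, allcolors=blue]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{Setting}[equation]{Setting}
\newtheorem{Notation}[equation]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CH}{\widehat{\mathrm{CH}}}
\newcommand{\adeg}{\widehat{\deg}\,}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\hgt}{\mathsf h}
\newcommand{\db}{\bar\partial}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

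\begin{document}

\title[Arithmetic standard conjectures for Grassmannians]{On the arithmetic standard conjectures for Grassmannians with arbitrary metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the arithmetic hard Lefschetz and Hodge index conjectures of Gillet and Soul\'e on the Grassmannian $G(r,N)$ over $\Z$. Kresch and Tamvakis proved them for $G(2,N)$ with its standard metric. For a general metric they were known to hold after multiplying the metric by a sufficiently small constant. In this paper, we remove both restrictions when $\min(r,N-r)\leq 3$: for any metric of positive curvature, the conjectures hold in all codimensions if and only if the height of the Grassmannian is positive. In particular, they hold for every arithmetically ample line bundle. The proof compares an arbitrary metric with the standard one by a convexity argument, and then solves an extremal problem for an operator on an exterior power of a representation of $\sltwo$.
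\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $X$ be a regular scheme, projective and flat over $\Z$, of relative dimension $n$. Its real arithmetic Chow groups $\CH^p(X)_\R$ carry an intersection product and a degree map $\adeg\colon\CH^{n+1}(X)_\R\to\R$. Let $\overline L$ be a Hermitian line bundle on $X$ and put $\ell=\widehat c_1(\overline L)$. The \textbf{height} of $X$ is $\adeg\ell^{n+1}$. We call $\overline L$ \textbf{arithmetically ample} if $L$ is ample, its curvature is positive, and every horizontal integral closed subscheme has positive height.\\

The \textbf{arithmetic standard conjectures} of Gillet and Soul\'e \cite{GS94} are the following two statements, for $0\leq 2p\leq n+1$.
\begin{itemize}
\item[(HL)] The map $\ell^{\,n+1-2p}\colon\CH^p(X)_\R\to\CH^{n+1-p}(X)_\R$ is bijective.
\item[(HI)] If $0\neq x\in\CH^p(X)_\R$ and $\ell^{\,n+2-2p}x=0$, then $(-1)^p\,\adeg(x^2\ell^{\,n+1-2p})>0$.
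\end{itemize}
They are expected to hold for every arithmetically ample $\overline L$; for this form of the conjectures, see \cite{Mo96}, \cite{Tak98} and \cite[Conjecture 2.1.1]{Zh20}. The Hodge index statement for $p=1$ is due to Faltings \cite{Fa84} and Hriljac \cite{Hr85} when $n=1$, and to Moriwaki \cite{Mo96} in general.

In higher codimension, K\"unnemann \cite{Ku95} reduced the conjectures to Arakelov Chow groups and treated projective spaces. K\"unnemann and Maillot \cite{KM00} and Takeda \cite{Tak98} proved them for Grassmannians, among other varieties, after the metric has been multiplied by a sufficiently small constant. As Takeda points out, it is difficult to compare this constant with the one needed for arithmetic ampleness. Kresch and Tamvakis \cite{KT01} showed that no rescaling is needed for $G(2,N)$ with its standard metric.\\

In this paper, we determine exactly which metrics satisfy the conjectures on the Grassmannians of lines and of planes in projective space. We work in the following setting.

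\begin{Setting}\label{set:main}
Let $X=G(r,N)$ be the Grassmannian over $\Z$ of subbundles $S\subset\mathcal O^N$ of rank $r$, with $0<r<N$, so that $n=r(N-r)$. Let $\overline L$ be a line bundle on $X$ with a smooth, conjugation-invariant Hermitian metric whose curvature form $\omega$ is positive. Then $L=(\det S^\vee)^{\otimes m}$ for some $m\geq1$. We write $\overline L_0$ for $L$ with the \textbf{standard metric}, induced by the standard metric of $\C^N$.
\end{Setting}

\begin{theorem}\label{thm:main}
Let $X$ and $\overline L$ be as in Setting \ref{set:main}, and assume that $\min(r,N-r)\leq3$. Then {\rm(HL)} and {\rm(HI)} hold for all $p$ if and only if $\adeg\ell^{n+1}>0$. In particular, they hold whenever $\overline L$ is arithmetically ample.
\end{theorem}

No symmetry of the metric is assumed, and the height of $X$ is the only height that matters. To explain why, we attach a height to every primitive cohomology class.

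\begin{Notation}\label{not:height}
Write $\langle x\rangle=2\,\adeg x$ and $\cH^p=H^{2p}(X(\C),\R)$. For $2p\leq n$, put $k=n+1-2p$ and let $P^p=\{\alpha\in\cH^p:\alpha\,[\omega]^k=0\}$ be the space of primitive classes. Each $\alpha\in P^p$ has a lift $\widehat\alpha\in\CH^p(X)_\R$ whose curvature is harmonic with respect to $\omega$. Define
\[
Q(\alpha,\beta)=(-1)^p\int_{X(\C)}\alpha\,\beta\,\omega^{k-1},\qquad
\hgt(\alpha,\beta)=(-1)^p\langle\widehat\alpha\,\widehat\beta\,\ell^k\rangle .
\]
The form $Q$ is positive definite, and $\hgt$ does not depend on the lifts; see Section \ref{sec:pre}. The \textbf{normalized height} of $\alpha\neq0$ is
\[
F_{\overline L}(\alpha)=\frac{\hgt(\alpha,\alpha)}{k\,Q(\alpha,\alpha)} .
\]
Thus $F_{\overline L}(1)$ is a positive multiple of the height of $X$.
\end{Notation}

The next criterion is essentially contained in \cite{Ku95} and \cite{KT01}. We include a proof.

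\begin{proposition}\label{prop:criterion}
In Setting \ref{set:main}, if $F_{\overline L}(\alpha)>0$ for all nonzero primitive classes $\alpha$, then {\rm(HL)} and {\rm(HI)} hold for all $p$.
\end{proposition}

There are two main ingredients. The first says that the difference between the normalized heights of $\alpha$ and of $1$ is smallest at the standard metric.

\begin{theorem}\label{thm:comparison}
In Setting \ref{set:main}, every nonzero primitive class $\alpha$ satisfies
\[
F_{\overline L}(\alpha)-F_{\overline L}(1)\ \geq\ F_{\overline L_0}(\alpha)-F_{\overline L_0}(1).
\]
\end{theorem}

The second determines the sign of this minimum.

\begin{theorem}\label{thm:standard}
If $\min(r,N-r)\leq3$, then $F_{\overline L_0}(\alpha)\geq F_{\overline L_0}(1)$ for every nonzero primitive class $\alpha$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Proposition \ref{prop:criterion} and Theorems \ref{thm:comparison} and \ref{thm:standard}]
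Positivity of the height is the case $p=0$ of (HI). Conversely, if the height is positive, the two theorems give $F_{\overline L}(\alpha)\geq F_{\overline L}(1)>0$ for all nonzero primitive $\alpha$, and Proposition \ref{prop:criterion} applies.
\end{proof}

Theorem \ref{thm:comparison} follows from the convexity of $F(\alpha)$ along approximate geodesics in the space of K\"ahler metrics. Minimizing a functional in this way is a familiar method in K\"ahler geometry \cite{Do99,Ch00}, and we use Chen's existence theorem for such paths.

For Theorem \ref{thm:standard}, we use Maillot's arithmetic Schubert calculus \cite{Ma95} to express the normalized heights through a single operator on $\bigwedge^r\R^N$. This operator is a sum of pair interactions, each depending only on the total spin of the pair, as with Haldane's pseudopotentials \cite{Ha83}. The interaction is an alternating sum of Racah polynomials weighted by harmonic numbers. These sums were found in \cite{KT01}, where they are bounded from above. We need to know that they are monotone in the spin.

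\begin{remark}
We do not prove Theorem \ref{thm:main} for $\min(r,N-r)\geq4$. Proposition \ref{prop:criterion} and Theorem \ref{thm:comparison} hold for all $r$. What is missing in general is the finite-dimensional statement \eqref{eq:goal} below.
\end{remark}

Section \ref{sec:pre} collects facts on arithmetic Chow groups and on Hodge theory, and proves Proposition \ref{prop:criterion}. Section \ref{sec:convex} computes the second variation of the normalized height and proves Theorem \ref{thm:comparison}. Section \ref{sec:standard} proves Theorem \ref{thm:standard}, first for $r=2$ and then for $r=3$.

\section{Preliminaries}\label{sec:pre}

We keep Setting \ref{set:main}. Integrals are over $X(\C)$, we usually omit the wedge sign, and $dd^c=\frac{i}{2\pi}\partial\db$.

\subsection*{Arithmetic Chow groups}
We refer to \cite{GS90,GS94}. Let $A^{p,p}(X_\R)$ be the space of real $(p,p)$-forms on which the conjugation of $X(\C)$ acts by $(-1)^p$, and let $\widetilde A^{p,p}(X_\R)$ be its quotient modulo $\im\partial+\im\db$. There are maps
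\[
a\colon\widetilde A^{p-1,p-1}(X_\R)\to\CH^p(X)_\R,\qquad c\colon\CH^p(X)_\R\to A^{p,p}(X_\R).
\]
The \textbf{curvature} $c$ is a ring homomorphism with $c(\ell)=\omega$, and
\begin{equation}\label{eq:rules}
c(a(\eta))=dd^c\eta,\qquad a(\eta)\,x=a(\eta\, c(x)),\qquad \langle a(\eta)\rangle=\int\eta,
\end{equation}
the last in top degree. Multiplying the squared norm on $L$ by $e^{-\varphi}$ adds $a(\varphi)$ to $\ell$.

The Schubert cells identify $\mathrm{CH}^p(X)_\R$ with $\cH^p$. Hence $x\mapsto[c(x)]$ maps $\CH^p(X)_\R$ onto $\cH^p$, with kernel $\im a$. The map $a$ is injective. Indeed, if $a(\eta)=0$, then $dd^c\eta=0$, so we may take $\eta$ harmonic. By \eqref{eq:rules}, $\int\eta\,c(x)=0$ for all $x$, and so $\eta=0$ by Poincar\'e duality.

We identify $\cH^p$ with the space of harmonic forms and let $\cA^p\subset\CH^p(X)_\R$ consist of the elements with harmonic curvature. By the $\partial\db$-lemma, there is an exact sequence
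\[
0\to\cH^{p-1}\overset{a}{\to}\cA^p\overset{c}{\to}\cH^p\to0 .
\]
A harmonic primitive form $\beta$ satisfies $\beta\omega^k=0$ pointwise. So \eqref{eq:rules} shows that $\hgt(\alpha,\beta)$ is independent of the lifts in $\cA^p$.

\subsection*{Lefschetz theory for exact forms}
We use the pointwise Hodge--Riemann relations in two cases. If $\alpha$ is a real primitive $(p,p)$-form and $\gamma$ is a primitive $(p-1,p)$-form, then
\begin{equation}\label{eq:pointwise}
(-1)^p\alpha^2\omega^{n-2p}\geq0,\qquad (-1)^{p-1}\,i\,\overline\gamma\,\gamma\,\omega^{n+1-2p}\geq0,
\end{equation}
with equality only where the form vanishes.

Let $C$ be the space of complex forms orthogonal to $\im\partial+\im\db$ and to the harmonic forms. By Hodge theory, $\partial\db$ maps $C$ bijectively onto $\im\partial\db$. Let $\Lambda$ be the adjoint of multiplication by $\omega$, and let $G$ be the Green operator of $\Delta=\Delta_\partial=\Delta_{\db}$. Set
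\[
E\psi=\omega\psi+i\partial\db G\psi .
\]
The following is a version of the analytic part of \cite{Ku95}.

\begin{lemma}\label{lem:exact}
The operators $E$ and $\Lambda$ preserve $C$, and the following hold.
\begin{enumerate}
\item For $d\leq n-1$, the map $E^{n-1-d}$ is a bijection between the parts of $C$ of degrees $d$ and $2n-2-d$. In degree $d$, we have $E^{n-d}\psi=0$ if and only if $\Lambda\psi=0$.
\item For $d\leq n+1$, multiplication by $\omega^{n+1-d}$ is a bijection between the $\partial\db$-exact forms of degrees $d$ and $2n+2-d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operators $G$ and $\Lambda$ commute with $\partial^*$, $\db^*$ and $\Delta$, so they preserve $C$. For $\psi\in C$, the K\"ahler identities give
\begin{gather*}
\partial^*(\omega\psi)=-i\db\psi,\qquad \db^*(\omega\psi)=i\partial\psi,\\
\partial^*\partial\db\psi=\db\Delta\psi,\qquad \db^*\partial\db\psi=-\partial\Delta\psi,\qquad [\Lambda,\partial\db]\psi=i\Delta\psi .
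\end{gather*}
The first four show that $E\psi\in C$. The last shows that $[\Lambda,E]=(n-d)-1$ in degree $d$. Thus $E$ and $\Lambda$ generate an action of $\sltwo$ on $C$, centered in degree $n-1$, which gives (1). Since $\partial\db E\psi=\omega\,\partial\db\psi$, (2) follows from (1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
Put $C^{p-1}=C\cap A^{p-1,p-1}(X_\R)$. Then
\[
\CH^p(X)_\R=\cA^p\oplus a(C^{p-1}).
\]
By \eqref{eq:rules}, the graded spaces $\cA$ and $a(C)$ are orthogonal and stable under $\ell$, with $\ell\,a(\eta)=a(E\eta)$. We treat them separately. In codimension $p$ we write $k=n+1-2p$.\\

On $a(C)$, statement (HL) is Lemma \ref{lem:exact}(1), because $E$ respects the reality conditions. Let $0\neq\eta\in C^{p-1}$ with $\ell^{k+1}a(\eta)=0$. Then $\Lambda\eta=0$, so $\Lambda\db\eta=\db\Lambda\eta-i\partial^*\eta=0$. Hence $\db\eta$ is primitive, and it is nonzero. By \eqref{eq:pointwise},
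\[
(-1)^p\langle a(\eta)^2\ell^k\rangle=(-1)^p\int\eta\,dd^c\eta\,\omega^k=\frac{(-1)^{p-1}}{2\pi}\int i\,\partial\eta\,\db\eta\,\omega^k>0 .
\]

We turn to $\cA$. For $\alpha\in P^p$ with lift $\widehat\alpha\in\cA^p$, we have $\ell^k\widehat\alpha=a(\omega^{k-1}\theta)$ for a unique $\theta\in\cH^p$. Adding $a(\eta)$ to $\widehat\alpha$ adds $\omega\eta$ to $\theta$. So there is a unique lift for which $\theta$ is primitive. We use this lift and write $\theta=\Theta\alpha$. Then $\hgt(\alpha,\beta)=Q(\Theta\alpha,\beta)$, so $\Theta$ is invertible by hypothesis. Put
\[
y(\alpha)=\ell\widehat\alpha-a(\Theta\alpha).
\]
Then $\ell^{k+1}\widehat\alpha=0$ and $\ell^{k-1}y(\alpha)=0$. Let $p$ vary, let $\alpha$ run over a basis of $P^p$, and consider the elements
\[
\ell^i\widehat\alpha\quad(0\leq i\leq k),\qquad \ell^iy(\alpha)\quad(0\leq i\leq k-2).
\]
They span $\cA$, since their curvatures span $\cH$ and $a(\omega^i\Theta\alpha)=\ell^{i+1}\widehat\alpha-\ell^iy(\alpha)$. Their number is $2\dim\cH=\dim\cA$, so they form a basis. Each of these strings is symmetric about codimension $(n+1)/2$, which proves (HL).

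The kernel of $\ell^{k+1}$ in $\cA^p$ consists of the elements $\widehat\alpha+y(\beta)$ with $\alpha\in P^p$ and $\beta\in P^{p-1}$, where $P^p=0$ if $2p>n$. The cross term $\langle\widehat\alpha\,y(\beta)\ell^k\rangle=\int\omega^k\,\Theta\alpha\,\beta$ vanishes. Moreover,
\[
\langle y(\beta)^2\ell^k\rangle=\langle\widehat\beta^2\ell^{k+2}\rangle-2\int\Theta\beta\,\beta\,\omega^{k+1}=(-1)^p\,\hgt(\beta,\beta).
\]
So the expression in (HI) equals $\frac12\big(\hgt(\alpha,\alpha)+\hgt(\beta,\beta)\big)$, which is positive unless $\alpha$ and $\beta$ are both zero.
\end{proof}

\section{The height of a primitive class along a path of metrics}\label{sec:convex}

In this section we prove Theorem \ref{thm:comparison}. Let $\ell_0$ and $\omega_0$ be the arithmetic Chern class and the curvature of $\overline L_0$. Fix a nonzero class in $P^p$. Let $\alpha_0$ be its $\omega_0$-harmonic representative and $x_0$ a lift with curvature $\alpha_0$.

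For a real function $\varphi$ and a real $(p-1,p-1)$-form $\eta$, put $\omega_\varphi=\omega_0+dd^c\varphi$ and
\[
I(\eta,\varphi)=\langle x_0^2\ell_0^k\rangle+\sum_{i=0}^{k-1}\int\varphi\,\alpha_0^2\,\omega_0^i\,\omega_\varphi^{k-1-i}+\int\eta\,(2\alpha_0+dd^c\eta)\,\omega_\varphi^k .
\]
If $\varphi$ and $\eta$ are compatible with conjugation, then \eqref{eq:rules} shows that this equals
$\langle(x_0+a(\eta))^2(\ell_0+a(\varphi))^k\rangle$. With $\alpha=\alpha_0+dd^c\eta$, integration by parts gives
\begin{equation}\label{eq:deltaI}
\delta I=k\int\delta\varphi\;\alpha^2\omega_\varphi^{k-1}+2\int\delta\eta\;\alpha\,\omega_\varphi^k .
\end{equation}

Suppose that $\omega_\varphi>0$, and choose $\eta$ so that $\alpha$ is $\omega_\varphi$-harmonic. Then
\begin{equation}\label{eq:primitive}
\alpha\,\omega_\varphi^k=0
\end{equation}
pointwise. By \eqref{eq:deltaI}, the number $g(\varphi)=(-1)^pI(\eta,\varphi)$ is independent of the choice of $\eta$. If $\varphi$ is conjugation-invariant, then $g(\varphi)$ is the value $\hgt(\alpha,\alpha)$ for the metric $e^{-\varphi}\|\cdot\|_0^2$.

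\begin{Notation}
Let $\varphi_t$ be a smooth path with $\omega=\omega_{\varphi_t}>0$. The harmonic forms $\alpha=\alpha_t$ depend smoothly on $t$, and we choose $\eta=\eta_t$ smoothly as well. Put $u=\dot\varphi$ and $\kappa=1/2\pi$. Let $V$ be the vector field of type $(1,0)$ with $\iota_V\omega=i\kappa\,\db u$, and put $|\partial u|^2=V(u)$. In coordinates with $\omega=i\kappa\sum g_{j\bar l}\,dz_j\,d\bar z_l$, this is $\sum g^{j\bar l}u_ju_{\bar l}$.
\end{Notation}

\begin{proposition}\label{prop:second}
Along such a path,
\begin{align}
\dot g&=k\int u\;(-1)^p\alpha^2\omega^{k-1},\label{eq:first}\\
\ddot g&\geq k\int\big(\ddot\varphi-|\partial\dot\varphi|^2\big)\,(-1)^p\alpha^2\omega^{k-1}.\label{eq:second}
\end{align}
For $p=0$, equality holds in \eqref{eq:second}.
\end{proposition}

\begin{proof}
Equation \eqref{eq:first} follows from \eqref{eq:deltaI} and \eqref{eq:primitive}. Differentiating it, we get
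\begin{equation}\label{eq:gdd}
(-1)^p\,\ddot g=k\int\Big(\dot u\,\alpha^2\omega^{k-1}+2u\,\alpha\dot\alpha\,\omega^{k-1}+(k-1)\,u\,\alpha^2\,dd^cu\;\omega^{k-2}\Big).
\end{equation}
Introduce the forms
\[
\gamma=i\kappa\,\db\dot\eta-\iota_V\alpha,\qquad \Xi=\dot\eta\,\omega^k+k\,u\,\alpha\,\omega^{k-1}.
\]
The form $\gamma$ has type $(p-1,p)$, and it vanishes if $p=0$. Differentiating \eqref{eq:primitive} in $t$ gives $dd^c\,\Xi=0$. Contracting \eqref{eq:primitive} with $V$ and with $\overline V$ gives
\begin{equation}\label{eq:contract}
\gamma\,\omega^k=i\kappa\,\db\,\Xi,\qquad (\iota_{\overline V}\alpha)\,\omega^k=i\kappa k\,\partial u\;\alpha\,\omega^{k-1}.
\end{equation}

We compute $\int i\,\overline\gamma\gamma\,\omega^k$. Since $\int\partial\dot\eta\;\db\,\Xi=0$, it equals
\[
\kappa\int\iota_{\overline V}\alpha\;\db\,\Xi=\kappa\int\iota_{\overline V}\alpha\;\db\dot\eta\;\omega^k+\frac{\kappa k}2\int\iota_{\overline V}(\alpha^2)\,\db u\;\omega^{k-1}.
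\]
By \eqref{eq:contract} and Stokes' theorem, the first integral on the right is $-k\int u\,\alpha\dot\alpha\,\omega^{k-1}$. For the second, note that $\alpha^2\,\db u\,\omega^{k-1}$ has degree $2n+1$ and so vanishes. Contracting it with $\overline V$ gives
\[
\iota_{\overline V}(\alpha^2)\,\db u\,\omega^{k-1}=-|\partial u|^2\alpha^2\omega^{k-1}+(k-1)\,i\kappa\,\partial u\,\db u\;\alpha^2\omega^{k-2}.
\]
We integrate the last term by parts and compare with \eqref{eq:gdd}. The result is
\begin{equation}\label{eq:identity}
\ddot g=k\int\big(\dot u-|\partial u|^2\big)(-1)^p\alpha^2\omega^{k-1}+4\pi\,(-1)^{p-1}\int i\,\overline\gamma\gamma\,\omega^k .
\end{equation}

It remains to show that the last term is nonnegative for $p\geq1$. The form $\gamma\omega^k=i\kappa\db\,\Xi$ is closed and $\db$-exact, hence $\partial\db$-exact. So is $\gamma\omega^{k+1}$. By Lemma \ref{lem:exact}(2) with $d=2p-1$, there is a $\partial\db$-exact form $\zeta$ of type $(p-1,p)$ with $\zeta\omega^{k+1}=\gamma\omega^{k+1}$. Then $\gamma-\zeta$ is primitive. Since $\zeta$ is exact and $\gamma\omega^k$ is closed, replacing $\gamma$ by $\gamma-\zeta$ does not change the last integral in \eqref{eq:identity}. Its sign is therefore given by \eqref{eq:pointwise}.
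\end{proof}

We need the following result of Chen.

\begin{theorem}[{\cite{Ch00}}]\label{thm:chen}
Let $\omega_0$ and $\omega_0+dd^c\varphi$ be K\"ahler forms on a compact complex manifold of dimension $n$, and let $\eps>0$. There is a smooth path $\varphi_t$, $t\in[0,1]$, from $0$ to $\varphi$, with $\omega_{\varphi_t}>0$ and
\[
\big(\ddot\varphi_t-|\partial\dot\varphi_t|^2\big)\,\omega_{\varphi_t}^n=\eps\,\omega_0^n .
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
Write the metric of $\overline L$ as $e^{-\varphi}\|\cdot\|_0^2$, and take a path as in Theorem \ref{thm:chen}. Put $f_\alpha(t)=g(\varphi_t)/(kQ(\alpha,\alpha))$, and define $f_1$ in the same way for the class $1$. The values of these functions at $t=0$ and $t=1$ are the normalized heights for $\overline L_0$ and $\overline L$.

By Proposition \ref{prop:second} and \eqref{eq:pointwise}, we have $\ddot f_\alpha\geq0$ and $\ddot f_1=\eps$. The connected group $U(N)$ acts transitively and preserves $\omega_0$, so it preserves the harmonic form $\alpha_0$. Hence $\alpha_0^2\omega_0^{k-1}$ is a constant multiple of $\omega_0^n$, and \eqref{eq:first} gives $\dot f_\alpha(0)=\dot f_1(0)$. Therefore
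\[
f_\alpha(1)-f_\alpha(0)\ \geq\ \dot f_\alpha(0)\ =\ f_1(1)-f_1(0)-\eps/2 .
\]
Let $\eps\to0$.
\end{proof}

\section{The normalized heights of the standard metric}\label{sec:standard}

In this section we prove Theorem \ref{thm:standard}. Taking the $m$-th power of $\overline L_0$ multiplies all normalized heights by $m$, so we assume that $m=1$. By the isomorphism $G(r,N)\cong G(N-r,N)$, which respects the standard metrics, we may assume that $2r\leq N$. If $r=1$, every primitive class is a multiple of $1$ and there is nothing to prove.

\subsection*{Reduction to a pair interaction}
Put $H_j=1+\frac12+\dots+\frac1j$ and $H_0=0$. Give $S$ and $S'=\mathcal O^N/S$ the induced metrics, and let $p_j$ and $\widehat p_j$ denote the power sums of Chern roots in cohomology and in the arithmetic Chow ring. We use the following relation from the arithmetic Schubert calculus \cite{Ma95,Tam97}:
\begin{equation}\label{eq:maillot}
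\widehat p_j(\overline S)+\widehat p_j(\overline{S'})=a\big(j\,H_{j-1}\,p_{j-1}(S')\big),\qquad j\geq1 .
\end{equation}
The harmonic forms for $\omega_0$ are the invariant ones, so $\cA$ is a ring. The element $\tau=a(1)$ satisfies $\tau^2=0$ and $\tau x=a(c(x))$.

We write symmetric polynomials in the Chern roots $x_1,\dots,x_r$ of $\overline S^\vee$ for the corresponding elements of $\cA$. Thus $\ell_0=\sum x_i$. Let $h_d$ and $p_j$ be the complete symmetric polynomials and the power sums in the $x_i$. By Newton's identities, \eqref{eq:maillot} says that $\widehat c(\overline S)\,\widehat c(\overline{S'})=1-\tau\sum_jH_jp_j$. Since $S'$ has rank $N-r$, we obtain
\begin{equation}\label{eq:overflow}
h_d=\tau\sum_{j\geq1}H_j\,p_j\,h_{d-1-j}\qquad\text{for }d>N-r .
\end{equation}

For $\nu\in\Z^r$, let $s_\nu=\det(h_{\nu_i-r+j})_{i,j}$ be the Schur polynomial. The $s_\nu$ with $N>\nu_1>\dots>\nu_r\geq0$ lift the Schubert basis of $\cH$. We denote the resulting linear lift by $\beta\mapsto\widehat\beta$. Sending $s_\nu$ to $x^{\nu_1}\wedge\dots\wedge x^{\nu_r}$ identifies
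\[
\cH={\textstyle\bigwedge^r}W,\qquad W=\R[x]/(x^N).
\]
For $Z\in\End W$, let $[Z]=\sum_iZ^{(i)}$ be its action on $\bigwedge^rW$ as a derivation. Multiplication by $p_j$ on $\cH$ is $[x^j]$.

Let $A_j\in\End W$ send $x^{N-1}$ to $x^{N-1-j}$ and the other monomials to zero. In the Pieri expansion of $\ell_0s_\nu$, the only index that can leave the allowed range is $\nu_1+1=N$. Applying \eqref{eq:overflow} to the first row of that determinant, we get
\begin{equation}\label{eq:B}
\ell_0\,\widehat\beta=\widehat{e\beta}+a(B\beta),\qquad e=[x],\qquad B=\sum_{j=1}^{N-1}H_j\,[x^j][A_j].
\end{equation}

Make $W$ the irreducible representation of $\sltwo$ in which $x$ is the raising operator and the monomials are weight vectors. The induced action on $\cH$ is the Lefschetz action, and the primitive classes are its lowest weight vectors. The operator $B$ has weight zero. So $B=\overline B+eY-Ye$ for some $Y$, where $\overline B$ is the $\sltwo$-invariant component of $B$. For $\alpha\in P^p$, equation \eqref{eq:B} gives
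\[
\ell_0^k\,\widehat\alpha=a\Big(\sum_{i=0}^{k-1}e^{k-1-i}Be^i\alpha\Big)=a\big(k\,e^{k-1}\overline B\alpha+e^kY\alpha\big).
\]
Hence $\hgt(\alpha,\beta)=k\,Q(\overline B\alpha,\beta)$ on $P^p$. In particular, $\overline B$ is self-adjoint on $P^p$, and $F_{\overline L_0}(\alpha)$ is its Rayleigh quotient. We must show that $\overline B$ takes its least eigenvalue on the class $1$.\\

To compute $\overline B$, we use Racah polynomials. For integers $0\leq j,J\leq N-1$, put
\[
\rho(j,J)={}_4F_3\!\left(\begin{matrix}-j,\ j+1,\ -J,\ J+1\\ 1,\ 1-N,\ 1+N\end{matrix};1\right),\qquad \lambda_j=j(j+1),\qquad w_j=N^2-j^2 .
\]
For a sequence $(f_j)_{0\leq j\leq N-1}$, put
\[
(\cD f)_j=\frac{(j+1)w_{j+1}(f_{j+1}-f_j)-j\,w_j(f_j-f_{j-1})}{2(2j+1)} .
\]
The undefined terms at the two ends have coefficient zero. We need the following facts \cite[Section 9.2, with $\alpha=\beta=0$ and $\gamma=-\delta=N$]{KLS10}. The function $\rho$ is symmetric in $j$ and $J$. For fixed $j$, it is a polynomial of degree $j$ in $\lambda_J$, equal to $1$ at $J=0$. These polynomials are orthogonal for the weights $2J+1$. Finally, writing $\cD_j$ and $\cD_J$ for $\cD$ acting in the two variables,
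\begin{equation}\label{eq:racah}
\cD_j\rho=-\lambda_J\rho,\qquad \cD_J\rho=-\lambda_j\rho .
\end{equation}

Decompose $W\otimes W=\bigoplus_{J=0}^{N-1}V_J$, with $V_J$ irreducible of dimension $2J+1$. The summands of $\bigwedge^2W$ are those with $J\equiv N\pmod 2$. Let $T\in\End(W\otimes W)$ act on $V_J$ by the scalar
\[
T(J)=-\sum_{j=0}^{N-1}(-1)^jH_j\,\rho(j,J).
\]

\begin{lemma}\label{lem:pair}
We have
\[
\overline B=\frac rN\sum_{j=1}^{N-1}H_j-\frac2N\sum_{i<i'}T^{(ii')},
\]
where $T^{(ii')}$ is $T$ acting on the factors $i$ and $i'$ of $W^{\otimes r}\supset\bigwedge^rW$.
\end{lemma}

\begin{proof}
Decompose $\End W=\bigoplus_{j=0}^{N-1}U_j$, where $U_j$ is irreducible of dimension $2j+1$ and contains $x^j$. The $U_j$ are orthogonal for the trace form. Let $\Omega_j=\sum_bZ_b\otimes Z^b$, for dual bases of $U_j$. It spans the invariants in $U_j\otimes\End W$. Since $\tr(x^jA_j)=1$, the invariant component of $x^j\otimes A_j$ is $\Omega_j/(2j+1)$. By Schur's lemma, $\sum_bZ_bZ^b=(2j+1)/N$. Hence
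\[
\overline B=\sum_jH_j\Big(\frac rN+\frac2{2j+1}\sum_{i<i'}\Omega_j^{(ii')}\Big).
\]
It suffices to show that $\Omega_j$ acts on $V_J$ by $\frac{2j+1}N(-1)^j\rho(j,J)$.

The operator $\Omega_1$ acts by a nonconstant affine function of $\lambda_J$. Its $d$-th power is an invariant element of $(U_0\oplus\dots\oplus U_d)^{\otimes2}$, so it lies in the span of $\Omega_0,\dots,\Omega_d$. By dimension, this span consists exactly of the polynomials of degree at most $d$ in $\lambda_J$. Also $\tr(\Omega_j\Omega_{j'})=0$ for $j\neq j'$. Thus $\Omega_j$ acts by a multiple of $\rho(j,J)$.

To find the multiple, take $J=0$. Transposition with respect to the invariant bilinear form on $W$ sends $x$ to $-x$, so it acts on $U_j$ by $(-1)^j$. Hence $\Omega_j$ acts on $V_0$ as $(-1)^j\sum_bZ_bZ^b=(-1)^j(2j+1)/N$.
\end{proof}

Theorem \ref{thm:standard} is thereby reduced to the following statement, for $r=2$ and $r=3$.
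\begin{equation}\label{eq:goal}
\text{The largest eigenvalue of }\sum_{i<i'}T^{(ii')}\text{ on }{\textstyle\bigwedge^r}W\text{ is attained on the class }1 .
\end{equation}

\subsection*{Case I: $r=2$.}
The class $1$ generates $V_{N-2}$, so \eqref{eq:goal} follows from the next proposition.

\begin{proposition}\label{prop:monotone}
For $N\geq4$, we have $T(N-2)>T(N-4)>T(N-6)>\cdots$.
\end{proposition}

We derive it from a first-order recurrence. For fixed $J$, put
\[
\delta_j=\tfrac12\,j\,w_j\big(\rho(j,J)-\rho(j-1,J)\big),\qquad \delta_0=\delta_N=0 .
\]

\begin{lemma}\label{lem:contiguous}
For $0\leq j\leq N-1$ and $1\leq J\leq N-1$,
\[
w_{J+1}\,\rho(j,J+1)-w_J\,\rho(j,J-1)=\frac{2J+1}{\lambda_J}\,(\delta_{j+1}+\delta_j).
\]
\end{lemma}

\begin{proof}
Define $\delta'_J$ like $\delta_j$, with the two variables interchanged. Then \eqref{eq:racah} reads
\[
\delta_{j+1}-\delta_j=-(2j+1)\lambda_J\rho,\qquad \delta'_{J+1}-\delta'_J=-(2J+1)\lambda_j\rho .
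\]
Expanding, and using the first of these equations, we find
\[
\cD_j(\lambda_j\rho)=\delta_{j+1}+\delta_j+\big(N^2-1-\lambda_j\lambda_J-2\lambda_j-\lambda_J\big)\rho .
\]
On the other hand, $\cD_j(\lambda_j\rho)=-\cD_j\cD_J\rho=\cD_J(\lambda_J\rho)$. Comparing the expansion with its mirror image gives
\[
\delta_{j+1}+\delta_j=\delta'_{J+1}+\delta'_J+(\lambda_j-\lambda_J)\rho=\frac{2J\,\delta'_{J+1}+2(J+1)\,\delta'_J}{2J+1}-\lambda_J\rho .
\]
Now insert the definition of $\delta'$ and use $w_J-w_{J+1}=2J+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:monotone}]
Put $c_J=\sum_j(-1)^j\rho(j,J)$. The alternating sum over $j$ of the identity in Lemma \ref{lem:contiguous} telescopes:
\begin{equation}\label{eq:c}
w_{J+1}c_{J+1}=w_Jc_{J-1}\qquad(1\leq J\leq N-1).
\end{equation}
Since $w_N=0$, it follows that $c_J=0$ for $J\equiv N\pmod2$.

From now on, let $J\equiv N-1\pmod 2$ and $1\leq J\leq N-1$. Summing the same identity with coefficients $(-1)^jH_j$, and using $H_j-H_{j-1}=1/j$, gives
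\begin{equation}\label{eq:T}
w_J\,T(J-1)=w_{J+1}\,T(J+1)+(2J+1)\,\sigma_J,\qquad \sigma_J=\frac1{\lambda_J}\sum_{j=1}^{N-1}\frac{(-1)^j\delta_j}j .
\end{equation}
Summation by parts, with $w_j+w_{j+1}=2N^2-1-2\lambda_j$, yields
\[
2\lambda_J\sigma_J=\sum_{j=0}^{N-1}(-1)^j\big(2N^2-1-2\lambda_j\big)\rho(j,J)-N^2 .
\]
By \eqref{eq:racah} and the vanishing of $c_{J\pm1}$, we have
\[
\sum_j(-1)^j\lambda_j\,\rho(j,J)=-(\cD c)_J=\tfrac12\,(N^2-1-\lambda_J)\,c_J .
\]
Therefore
\begin{equation}\label{eq:sigma}
2\sigma_J=c_J+N^2\,\frac{c_J-1}{\lambda_J}.
\end{equation}

We claim that $\sigma_J$ increases strictly with $J$. If $N$ is odd, then $c_0=1$. If $N$ is even, then $\rho(j,1)=1-2\lambda_j/(N^2-1)$ gives $c_1=N^2/(N^2-1)$. By \eqref{eq:c}, the $c_J$ are positive and increasing, and the slopes
\[
\frac{c_{J+2}-c_J}{\lambda_{J+2}-\lambda_J}=\frac{c_J}{2\,w_{J+2}}
\]
are increasing as well. For $N$ even, the slope from $(0,1)$ to $(\lambda_1,c_1)$ is $1/(2w_1)$, which is smaller than all of them. In both cases, the point $(0,1)$ and the points $(\lambda_J,c_J)$ lie on the graph of a convex function. So $(c_J-1)/\lambda_J$ increases with $J$, and the claim follows from \eqref{eq:sigma}.

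Finally, $w_J=w_{J+1}+(2J+1)$ and $w_N=0$. So \eqref{eq:T} says that $T(N-2)=\sigma_{N-1}$, and that for $J<N-1$ the number $T(J-1)$ is a proper convex combination of $T(J+1)$ and $\sigma_J$. By descending induction, $T(J+1)\geq\sigma_{J+2}>\sigma_J$, and hence $T(J-1)<T(J+1)$.
\end{proof}

\begin{remark}
For $N=4$, these formulas give $T(2)=22/15$ and $T(0)=4/3$. The normalized heights on $G(2,4)$ are thus $43/30$ for the class $1$ and $3/2$ for the primitive class of codimension two. The first value corresponds to $\adeg\ell_0^5=43/6$.
\end{remark}

\subsection*{Case II: $r=3$.}
Here $N\geq6$. Let $\pi$ be the equivariant projection of $W\otimes W$ onto $V_{N-2}$, and put
\[
\Pi=\pi^{(12)}+\pi^{(23)}+\pi^{(31)} .
\]
All our operators are self-adjoint for an $SU(2)$-invariant inner product on the complexification. By Proposition \ref{prop:monotone},
\begin{equation}\label{eq:bound}
\sum_{i<i'}T^{(ii')}\ \leq\ 3\,T(N-4)+\big(T(N-2)-T(N-4)\big)\,\Pi\qquad\text{on }{\textstyle\bigwedge^3}W .
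\end{equation}

Put $M=N-1$. Realize $W$ as the polynomials in $z$ of degree at most $M$, with raising operator $d/dz$. The highest weight vectors of $\bigwedge^3W$ are then the alternating, homogeneous, translation-invariant polynomials $f(z_1,z_2,z_3)$ of degree at most $M$ in each variable. The class $1$ generates the summand whose highest weight vector is the Vandermonde polynomial, of degree $3$.

The elements of $V_J$ are divisible by $(z_1-z_2)^{M-J}$. So the Vandermonde polynomial has components only in $V_{N-2}\otimes W$ and $V_{N-4}\otimes W$, and the two sides of \eqref{eq:bound} agree on it. The following lemma therefore implies \eqref{eq:goal}.

\begin{lemma}\label{lem:three}
The largest eigenvalue of $\Pi$ on $\bigwedge^3W$ is attained on the Vandermonde polynomial.
\end{lemma}

\begin{proof}
On $\bigwedge^2W$, the projection $\pi$ is a composition of equivariant maps. First divide by $z_1-z_2$ and set $z_1=z_2=z$. Then apply the linear map that sends $(z-y)^{2M-2}$ to $(z_1-z_2)(z_1-y)^{M-1}(z_2-y)^{M-1}$ for all $y$.

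Let $f$ be a highest weight vector of degree $d+1$, so that $d\geq2$. The first map sends $f$ to $\chi(f)\,(z-z_3)^d$, where $\chi(f)=\partial_1f(0,0,-1)$. If $d>M$, this is zero and $\Pi f=0$. Otherwise, $\pi^{(12)}f=\chi(f)\,\Psi(z_1,z_2,z_3)$, with
\[
\Psi=(z_1-z_2)\sum_{i=0}^dq_i\,(z_1-z_3)^i(z_2-z_3)^{d-i},\qquad q_i=\frac{\binom{M-1}{i}\binom{M-1}{d-i}}{\binom{2M-2}{d}} .
\]
We have $q_i=q_{d-i}\geq0$ and $\sum q_i=1$, and
\[
q_0=\prod_{i=0}^{d-1}\frac{M-1-i}{2M-2-i}\leq2^{-d}.
\]

Thus $\Pi f$ is $\chi(f)$ times the sum of the three cyclic permutations of $\Psi$. The values of $\chi$ on these three polynomials are $1$, $(-1)^d(q_1+dq_0)$ and $(-1)^d(q_1-q_0)$. So $\Pi$ has rank at most one on the highest weight vectors of degree $d+1$, and its only possible nonzero eigenvalue there is
\[
\mu_d=1+(-1)^d\big(2q_1+(d-1)q_0\big).
\]
For $d=2$, we have $2q_0+q_1=1$, so $\mu_2=3-3q_0\geq9/4$. For odd $d$, we have $\mu_d\leq1$. For even $d\geq4$, we have $2q_0+2q_1\leq1$, so
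\[
\mu_d\leq2+(d-3)\,2^{-d}<9/4 .
\]
Hence $\mu_2$, the eigenvalue on the Vandermonde polynomial, is the largest.
\end{proof}

This completes the proof of Theorem \ref{thm:standard}, and with it the proof of Theorem \ref{thm:main}.

\end{document}
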